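\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\ENSH}{\mathit{ENSH}}
\newcommand{\VWI}{\mathsf{VWI}}

\title[A short proof of Liu's combinatorial equivalence]
{A short proof of Liu's combinatorial equivalence for variable words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu proved that some coloring $c:d^{<\omega}\to k$ has no $c$-computable
infinite variable word solution exactly when a certain strengthening of the
Hales--Jewett theorem fails. We give a proof of about one page, which also
yields the oracle version of the equivalence. In one direction, the coloring
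$c$ turns out to be its own combinatorial witness. In the other, the limit
lemma replaces a priority construction. We also prove Liu's second main
theorem, on sequences beginning with $2$, by applying a single short lemma
twice. This proof has no case distinction and gives a linear bound.
\end{abstract}

\maketitle

\section{Introduction}

Miller and Solomon \cite{MS} asked whether a finite coloring of strings always
computes an infinite variable word that is monochromatic for it.
Liu \cite{Liu} showed that this question is equivalent to one in which
computability plays no part: some coloring fails to compute a solution if and
only if a certain set $\ENSH^d_k$ of integer sequences is nonempty
(Theorem~\ref{thm:main}). He also showed that no member of $\ENSH^2_2$ begins
with $2$ (Theorem~\ref{thm:two}). In this paper we give short proofs of both
results. The simplifications are the following.
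\begin{enumerate}
\item To pass from a coloring $c$ to a sequence, Liu runs an infinite
hierarchy of greedy algorithms, each of which restarts the later ones. He then
recodes $c$ along the variable words at which they get stuck. We observe that
a run of distinct variables in a monochromatic word can be specialized to any
word at all. Hence it suffices to cut $\omega$ into intervals. One iteration
replaces the hierarchy, and the witnesses are the restrictions of $c$, with no
recoding.

\item To pass from a sequence to a coloring, Liu uses a priority argument. We
choose the finite sets needed for the diagonalization once, using the jump,
and then color each level by an exhaustive search.

\item For sequences $2n_1n_2\cdots$, Liu reduces the problem to three cases
and settles them in a series of lemmas, using a nested notion of a
sufficiently long sequence. We use one lemma and its mirror image, and we
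need only $n_1+n_2+6$ terms after the first.
\end{enumerate}
The only outside result that we use is Shoenfield's limit lemma. We do not
answer the question of Miller and Solomon.

\medskip
\noindent\textbf{Connections with earlier work.}
To our knowledge, the only previous proofs of the two theorems are those in
\cite{Liu}, and we keep several of their ingredients. In
Section~\ref{sec:equiv} these are the pullback of a finite witness along sets
of first occurrences, and the idea of extending a word greedily. In
Section~\ref{sec:ensh} they are the four colorings $f_b$, the two facts
(A) and (B) about them, the device of adding disjoint sets one at a time, and
the symmetry that exchanges the two letters; see
\cite[Lemmas 4.5, 4.8 and 4.9]{Liu}. Coloring level $t$ according to a
stage-$t$ guess at finite subsets of the potential solutions is a standard
method, going back at least to Jockusch \cite{Jo}.

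\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:vw} recalls variable words and the question of Miller and
Solomon. Section~\ref{sec:equiv} proves the equivalence and its oracle
version. Section~\ref{sec:ensh}, which uses only the definitions from the
earlier sections, treats sequences beginning with $2$.

\medskip
\noindent\textbf{Notation.}
Throughout, $d$ and $k$ are positive integers, and a number $n$ is identified
with $\{0,\dots,n-1\}$. Intervals are intervals of integers. Concatenation is
written as juxtaposition, and $\varepsilon$ is the empty sequence. If $v$ is a
sequence and $P$ is a set of positions, then $v\uhr P$ lists the entries
$v(p)$, $p\in P$, in order. For finite sets, $P<Q$ means that every element of
$P$ is smaller than every element of $Q$. The Turing jump of $D$ is $D'$. The
\emph{limit lemma} \cite{Sh} says that for every $D'$-computable
$h:\omega\to\omega$ there is a $D$-computable $g:\omega^2\to\omega$ such that,
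for each $e$, we have $g(e,t)=h(e)$ for all sufficiently large $t$.

\section{The variable word problem}\label{sec:vw}

\begin{definition}[words]
A \emph{word} is a finite or infinite sequence of \emph{letters}
$0,\dots,d-1$ and \emph{variables} $x_0,x_1,\dots$. We write $F(v)$ for the
set of positions at which some variable occurs in $v$ for the first time. If
$v$ is finite, $[v]\subseteq d^{|v|}$ is the set of all strings obtained from
$v$ by substituting a letter for each variable, and $v$ is
\emph{monochromatic} for a coloring if that coloring is constant on $[v]$.
\end{definition}

For example, if $d=2$ and $v=1x_00x_1x_0$, then $F(v)=\{1,3\}$ and
$[v]=\{10000,10010,11001,11011\}$. If $u$ is obtained from a finite word $v$
by substituting letters or variables for variables, then $[u]\subseteq[v]$.
Thus \emph{substitution in a monochromatic word gives a monochromatic word of
the same color}.

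\begin{definition}[$\VWI$]
An \emph{$\omega$-variable word} is an infinite word $v$ in which every $x_m$
occurs, and $x_m$ first occurs before $x_{m+1}$ does. A
\emph{$\VWI(d,k)$-instance} is a coloring $c:d^{<\omega}\to k$. A
\emph{solution} of $c$ is an $\omega$-variable word $v$ such that $c$ is
constant on
\[
\bigcup_{t\in F(v)}[v\uhr t].
\]
\end{definition}

In the notation of \cite{Liu}, this union is $\{v(b):b\in d^{<\omega}\}$,
where $v(b)$ is obtained by cutting $v$ just before the first $x_{|b|}$ and
substituting $b(j)$ for each $x_j$.

Every instance has a solution, by a theorem of Carlson and Simpson \cite{CS}.
One can even find an \emph{ordered} solution, in which all occurrences of
$x_m$ precede those of $x_{m+1}$. Some computable instances have no computable
ordered solution \cite{MS,LMP}, but all of them have one of low$_2$ degree
\cite{LP}. For the strength of these statements in reverse mathematics, see
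\cite{ALMP,LP,Pa}. Our subject is the unordered problem.

\begin{question}[Miller and Solomon \cite{MS}, in the form given in \cite{Liu}]
\label{q:MS}
Does every $\VWI(2,2)$-instance $c$ have a $c$-computable solution?
\end{question}

\section{The combinatorial equivalence}\label{sec:equiv}

The following is \cite[Definition 3.1]{Liu}, phrased in terms of $F(v)$.

\begin{definition}[$\ENSH^d_k$]
A coloring $f:d^t\to k$ \emph{avoids} a finite set $P$ if no word $v$ of
length $t$ with $F(v)=P$ is monochromatic for $f$.

Given positive integers $n_0,\dots,n_{r-1}$ with sum $N$, cut $N$ into
consecutive intervals $N_0<\dots<N_{r-1}$ with $|N_s|=n_s$, called
\emph{sections}. We write $\ENSH^d_k(n_0\cdots n_{r-1})$ if some $f:d^N\to k$
avoids every section, and we call such an $f$ a \emph{witness}. The set
$\ENSH^d_k$ consists of the infinite sequences $X$ of positive integers such
that $\ENSH^d_k(X\uhr r)$ holds for all $r>0$.
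\end{definition}

\begin{theorem}[{Liu \cite[Theorem 3.5]{Liu}}]\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item $\ENSH^d_k$ is nonempty.
\item Some $\VWI(d,k)$-instance $c$ has no $c$-computable solution.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2).
Let $X\in\ENSH^d_k$, and let $D$ be any oracle with $X\le_T D'$. List the
$D$-computably enumerable sets as $W_0,W_1,\dots$. Using $D'$, compute finite
sets $P_0<P_1<\cdots$ with $|P_e|=X(e)$ as follows. If $W_e$ has at least
$X(e)$ elements above all the earlier sets, let $P_e$ consist of the first
$X(e)$ of them to be enumerated. Otherwise let $P_e$ consist of the next
$X(e)$ integers. Thus $P_e\subseteq W_e$ whenever $W_e$ is infinite.

By the limit lemma, $D$ computes codes of finite sets $P^t_e$ such that, for
each $e$, we have $P^t_e=P_e$ for all large $t$. Define $c$ on $d^t$ to be the
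lexicographically first coloring that avoids $P^t_0,\dots,P^t_{r-1}$, where
$r\le t$ is as large as possible ($r=0$ is allowed). This is a finite search,
so $c\le_T D$. We claim that
\begin{equation}\label{eq:avoid}
\text{for each $e$, the coloring $c\uhr d^t$ avoids $P_e$ for all large $t$.}
\end{equation}
Indeed, take $t>e$ so large that $P^t_s=P_s\subseteq t$ for all $s\le e$. Put
$P=P_0\cup\dots\cup P_e$, and let $f$ witness $\ENSH^d_k(X\uhr(e+1))$. If $v$
has length $t$ and $F(v)=P_s$ with $s\le e$, then $F(v\uhr P)=N_s$. Hence $f$
is not constant on $[v\uhr P]=\{a\uhr P:a\in[v]\}$. So the coloring
$a\mapsto f(a\uhr P)$ of $d^t$ avoids $P_0,\dots,P_e$. Therefore $r>e$ at
level $t$, which proves \eqref{eq:avoid}.

Suppose that $c$ has a $D$-computable solution $v$. Then $F(v)$ is an infinite
set of the form $W_e$, so $P_e\subseteq F(v)$. Take any $t\in F(v)$ above
$P_e$. In the monochromatic word $v\uhr t$, substitute $0$ for each variable
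whose first occurrence is outside $P_e$. The result shows that $c\uhr d^t$
does not avoid $P_e$. As $t$ can be arbitrarily large, this contradicts
\eqref{eq:avoid}. So $c$ has no $D$-computable solution, and in particular no
$c$-computable one.

\medskip
(2)$\Rightarrow$(1).
Let $c$ have no $c$-computable solution. We claim that
\begin{equation}\label{eq:interval}
\begin{gathered}
\text{for each $\ell$ there is an $n\ge1$ such that no finite word $v$}\\
\text{with $F(v)=[\ell,\ell+n)$ is monochromatic for $c$.}
\end{gathered}
\end{equation}
This suffices. Put $\ell_0=0$, let $X(s)$ be the least such $n$ for
$\ell=\ell_s$, and put $\ell_{s+1}=\ell_s+X(s)$. The sections of $X\uhr r$ are
the intervals $[\ell_s,\ell_{s+1})$ with $s<r$, and $c\uhr d^{\ell_r}$ avoids
all of them. Hence $X\in\ENSH^d_k$.

Suppose that \eqref{eq:interval} fails for some $\ell$. Then for each $n\ge1$
there is a monochromatic word of the form
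\[
a\,x_0x_1\cdots x_{n-1}\,w,
\]
where $a\in d^\ell$ and the variables of $w$ are among $x_0,\dots,x_{n-1}$. By
the pigeonhole principle, the same string $a$ and the same color $i$ occur for
infinitely many $n$. Fix this $a$ and $i$.

Given any finite word $u$, take one of these words with $n\ge|u|$.
Simultaneously substitute $u(j)$ for $x_j$ when $j<|u|$, and $0$ for the other
variables. This shows that
\[
\text{$u$ has an extension $u^*$, with no new variables, such that $c=i$ on
$[au^*]$.}
\]
We can find such a $u^*$ computably in $c$, by searching. Now put
\[
u_0=\varepsilon^*,\qquad u_{m+1}=(u_mx_m)^*,\qquad v=\bigcup_m au_m .
\]
Then $v$ is a $c$-computable $\omega$-variable word, and the part of $v$
before the first $x_m$ is $au_m$. Since $c=i$ on every $[au_m]$, the word $v$
is a solution of $c$. This contradiction proves \eqref{eq:interval}.
\end{proof}

The argument also determines which oracles compute a counterexample.

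\begin{theorem}[{Liu \cite[Theorem 3.6]{Liu}}]\label{thm:oracle}
An oracle $D$ computes a $\VWI(d,k)$-instance $c$ with no $c$-computable
solution if and only if $D'$ computes a member of $\ENSH^d_k$.
\end{theorem}

\begin{proof}
The ``if'' part is exactly what was shown in (1)$\Rightarrow$(2). For the
converse, the existence of a finite monochromatic word $v$ with
$F(v)=[\ell,\ell+n)$ is a $\Sigma^0_1(c)$ property of $\ell$ and $n$. So the
sequence defined in (2)$\Rightarrow$(1) satisfies $X\le_T c'\le_T D'$.
\end{proof}

\section{On sequences in $\ENSH^2_2$}\label{sec:ensh}

The Hales--Jewett theorem \cite{HJ} amounts to the statement that no
$\ENSH^d_k$ contains a constant sequence
\cite[Proposition 4.2 and Remark 4.3]{Liu}. Liu's second main result
\cite[Theorem 4.6]{Liu} goes further when $d=k=2$: it excludes every sequence
whose first term is $2$. We prove it in a quantitative form.

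\subsection{A first section of size two}

\begin{theorem}\label{thm:two}
Let $n_1,n_2,\dots$ be positive integers. If $r\ge n_1+n_2+6$, then
$\ENSH^2_2(2n_1\cdots n_r)$ fails. In particular, no member of $\ENSH^2_2$
begins with $2$.
\end{theorem}

Suppose that $f:2^N\to2$ witnesses $\ENSH^2_2(2n_1\cdots n_r)$, so that
$N_0=\{0,1\}$. Put $M=N\setminus N_0$. For $b\in\{00,01,10,11\}$ and
$S\subseteq M$, let $f_b(S)$ be the color of the string that begins with $b$
and continues with the characteristic function of $S$. The fact that $f$
avoids every section has two consequences.
\begin{itemize}
\item[(A)] Let $s\ge1$, and let $E$ and $B_i$ $(i\in N_s)$ be pairwise
disjoint subsets of $M$ with $\min B_i=i$. Then each $f_b$ takes both colors
on the sets $E\cup\bigcup_{i\in I}B_i$, $I\subseteq N_s$.

\item[(B)] If $C,A,B\subseteq M$ are pairwise disjoint (and possibly empty),
then
\[
f_{00}(C),\quad f_{01}(C\cup A),\quad f_{10}(C\cup B),\quad
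f_{11}(C\cup A\cup B)
\]
are not all equal.
\end{itemize}
For (A), consider the word that begins with $b$ and has $1$ on $E$, $x_i$ on
$B_i$, and $0$ elsewhere. For (B), consider the word that begins with $x_0x_1$
and has $1$ on $C$, $x_1$ on $A$, $x_0$ on $B$, and $0$ elsewhere.

Taking $B_i=\{i\}$ in (A) shows that a set disjoint from a section can be
given either $f_b$-color by adding a suitable subset of that section.

\begin{lemma}\label{lem:edge}
Let $f$ be a witness as above, let $s\ge1$, and let $Z$ be the union of $N_s$
and any $n_s+2$ later sections. Then there is a set $Q$ with
$M\setminus Z\subseteq Q\subseteq M$ and $f_{01}(Q)=f_{11}(Q)=0$.
\end{lemma}

\begin{proof}
We use each of the $n_s+2$ later sections once, to adjust one color.
\begin{itemize}
\item Add a subset of the first to $M\setminus Z$ to get a set $C$ with
$f_{00}(C)=1$.
\item Choose a subset $A$ of the second with $f_{11}(C\cup A)=0$.
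\item For each $i\in N_s$, add a subset of a further section to $\{i\}$ to get
a set $B_i$ with $f_{10}(C\cup B_i)=1$.
\end{itemize}
The sets $C$, $A$ and $B_i$ $(i\in N_s)$ are pairwise disjoint, and
$\min B_i=i$. Start from $C\cup A$, which has $f_{11}$-color $0$. By (A), we
can reach $f_{11}$-color $1$ by adding some of the $B_i$, one at a time. At
the first change of color we have a set $Q\supseteq C$, and a set $B_i$
disjoint from $Q$, with $f_{11}(Q)=0$ and $f_{11}(Q\cup B_i)=1$. Now
\[
f_{00}(C)=f_{10}(C\cup B_i)=f_{11}(Q\cup B_i)=1,
\]
so (B), applied to $C$, $Q\setminus C$ and $B_i$, gives $f_{01}(Q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose that $f$ is a witness. There are $r-2\ge(n_1+2)+(n_2+2)$ sections
after $N_2$. So we can choose disjoint sets $Z_1$ and $Z_2$ that are as in
Lemma~\ref{lem:edge} for $s=1$ and $s=2$, respectively. The lemma, applied to
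$f$ and $Z_2$, gives
\[
Q\supseteq M\setminus Z_2\supseteq Z_1
\qquad\text{with}\qquad f_{01}(Q)=f_{11}(Q)=0 .
\]
Let a bar denote the exchange of the letters $0$ and $1$, with variables left
alone. Since $F(\bar v)=F(v)$ and $[\bar v]=\{\bar a:a\in[v]\}$, the coloring
$g(a)=f(\bar a)$ is also a witness, and $g_b(S)=f_{\bar b}(M\setminus S)$.
Apply the lemma to $g$ and $Z_1$, and take the complement in $M$ of the
resulting set. This gives
\[
C\subseteq Z_1\qquad\text{with}\qquad f_{10}(C)=f_{00}(C)=0 .
\]
Now $C\subseteq Q$, and the sets $C$, $A=Q\setminus C$ and $B=\emptyset$
contradict (B).
\end{proof}

\subsection{Further questions}

By Theorem~\ref{thm:main}, Question~\ref{q:MS} has a positive answer exactly
when $\ENSH^2_2$ is empty. We do not know how to extend Theorem~\ref{thm:two}
to a first section of size three, or to three colors. The last step of
Lemma~\ref{lem:edge} depends on there being only two colors.

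Liu also asks in \cite{Liu} whether there is a single $r$ such that
$\ENSH^2_2(2n\cdots n)$, with $r$ copies of $n$, fails for every $n$.
Theorem~\ref{thm:two} gives $r=2n+6$. The dependence on $n$ arises only
because Lemma~\ref{lem:edge} uses a separate section for each $B_i$.

\begin{question}
Does Lemma~\ref{lem:edge} hold with $n_s+2$ replaced by an absolute constant?
\end{question}

\end{document}
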